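\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cL}{\mathcal{L}}

\title{A benchmarking suite for all identifiable error rates\\ of a mid-circuit measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A layer of mid-circuit measurements can misreport its outcomes, flip the measured qubits and disturb unmeasured ones, in exponentially many combinations. Existing benchmarks return a few aggregate numbers, or resolve the individual errors at a cost that grows with the device. We present a suite of four experiments, built from single-qubit gates, that finds and quantifies every identifiable error rate of a randomly compiled measurement layer, with no assumption of locality or sparsity. Suppose that the layer error $\epsilon$ and the total state preparation and measurement (SPAM) error are below fixed constants. Then $O(\delta^{-2}\log(1/\delta))$ shots determine all these rates to within $\delta\epsilon$, free of SPAM bias, for any number of qubits and however small $\epsilon$ is. We prove that this is optimal up to the logarithm. The same data give the process fidelity with a systematic error of at most $\epsilon^2/8+O(\epsilon^3)$, and no SPAM-robust method can lower the constant $1/8$. As a special case we obtain SPAM-tolerant estimation of an arbitrary weak Pauli channel, with no dependence on its size or spectral gap.
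\end{abstract}

\section{Introduction}
\label{sec:intro}

Error correction requires some qubits to be read out repeatedly while their neighbours stay coherent. The damage done by a faulty readout depends on which qubits it affects, and on whether it also corrupts the reported outcome. A useful benchmark should therefore say which errors occur and how often, including errors that nobody thought to put in a model.

Tomography gives this information for small systems \cite{Rudinger,Wysocki,Chu}. For large ones, Govia \emph{et al.}~\cite{Govia} introduced the mcm-rb suite, which compares randomized benchmarking of unmeasured \emph{control} qubits with and without measurements of nearby \emph{ancilla} qubits (see also \cite{Gaebler}). It sorts errors into qualitative signatures, but some combinations of signatures cannot be told apart, and its decays need not be exponential. Later protocols obtain firmer guarantees from randomized compiling \cite{Beale}. For a layer of infidelity $\epsilon$, Hothem \emph{et al.}~\cite{Hothem} measure a number between $3\epsilon/4$ and $3\epsilon/2$. McLaren \emph{et al.}~\cite{McLaren25} obtain $\epsilon$ to within $\epsilon^2/(1-2\epsilon)$ when there are no controls, and Hines and Proctor \cite{Hines} obtain a scalable lower bound on the fidelity. The cycle benchmarking methods of Refs.~\cite{Hines,Zhang} also establish which parameters can be learned at all. To reconstruct an unstructured error model, however, they measure exponentially many Pauli fidelities and take a Fourier transform.

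A similar gap exists for ordinary Pauli channels on $m$ qubits. Flammia and Wallman \cite{FW} reach accuracy $\delta\epsilon$ despite SPAM error, using $\tilde O(2^m\delta^{-2})$ shots for all errors or $\tilde O(\delta^{-4})$ shots for a list fixed in advance, with a dependence on the spectral gap of the channel. Flammia and O'Donnell \cite{FO} find all errors with $O(\epsilon^{-1}\delta^{-2}\log(m/\delta))$ shots, but do not tolerate general SPAM error. They leave a common generalization of the two results open. O'Donnell and Sharma \cite{OS} tolerate constant SPAM error on every qubit, at a cost exponential in $m^{1/3}$. SPAM-robust learning of continuous-time dynamics is studied in Refs.~\cite{Sinha,FST}.

In this work we learn all identifiable error rates of a measurement layer, without knowing beforehand which are present, from a number of shots that depends only on the relative precision and the confidence. Several ingredients are borrowed. The gauge freedom is that of Refs.~\cite{Chen,Zhang,Hines}. The weights $(-1/2)^{|z|}$ that identify a Pauli error from product measurements come from population recovery \cite{FO,DRWY}. Logarithms of Fourier coefficients are standard in Pauli--Lindblad and detector error models \cite{Berg,BKY}, and our estimator of the logarithm combines the idea of decompounding \cite{BG} with inverse binomial sampling \cite{DeGroot}. What we add is a dimension-free variance bound for this estimator on whole measurement records, test functions that isolate each identifiable rate exactly, and a search that locates all large rates with two basis settings.

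Section~\ref{sec:suite} defines the suite, and section~\ref{sec:errors} describes the errors it can distinguish. Section~\ref{sec:guarantees} states the guarantees, and section~\ref{sec:examples} works through physical examples. We treat stronger noise and other limitations in section~\ref{sec:disc} and conclude in section~\ref{sec:conc}. The work is entirely analytical, and the proofs are in the appendices.

\section{Rate-Learning Suite for Mid-Circuit Measurements}
\label{sec:suite}

\subsection{Noise model}

The layer under test measures $n$ ancillas in the computational basis while $m$ controls idle. We make the usual assumptions of randomized compiling. The noise is Markovian, time independent and free of leakage. The noise on a layer of single-qubit gates does not depend on the gates chosen, and is absorbed into the adjacent operations.

Each use of the layer is conjugated by a fresh, uniformly random Pauli operator and followed by independent random $Z$ gates on the ancillas. The outcome is corrected for the known bit flips. This turns any noisy instrument into one that acts, for outcome $k\in\F_2^n$, as \cite{Beale,Zhang}
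\begin{equation}
\mathcal{M}_k(\varrho)=\sum_{a,b,P}p(a,b,P)\,
\bigl(|k+b\rangle\langle k+a|\otimes P\bigr)\,\varrho\,
\bigl(|k+a\rangle\langle k+b|\otimes P\bigr).
\label{eq:model}
\end{equation}
Here $a,b\in\F_2^n$, $P$ is a Pauli operator on the controls, and $p$ is an arbitrary probability distribution that does not depend on $k$. We call $f=(a,b,P)$ a \emph{fault}. Ignoring phases, faults form the additive group $\F_2^{2n+2m}$. The process fidelity is $F=p(0)$ \cite{McLaren23}, and we set $\epsilon=1-F$.

We also apply random $Z$ gates after state preparation and random Pauli gates before the terminal measurement. SPAM error then consists of two independent random strings of bit flips, one at each end of the circuit. Their distributions $\sigma_{\rm in}$ and $\sigma_{\rm out}$ on $\F_2^{n+m}$ are unknown and may be correlated across qubits. Let $s$ be the probability that either string is nonzero.

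For a function $\nu$ on $\F_2^d$ and a character $\chi$, write $\hat\nu(\chi)=\sum_x\nu(x)\chi(x)$. If all these Fourier coefficients are positive, let $\log\nu$ be the function whose Fourier coefficients are $\ln\hat\nu(\chi)$. The \emph{error rates} of the layer are
\begin{equation}
\gamma=\log p,\qquad \Gamma=\sum_{f\ne0}\gamma(f)=-\gamma(0).
\end{equation}
If faults arise from independent Poisson processes, as in a Pauli--Lindblad model \cite{Berg}, then $\gamma(f)$ is the mean number of occurrences of $f$ per layer. We do not assume this, so rates may be slightly negative. For $\epsilon\le1/8$ they are always close to the fault probabilities:
\begin{equation}
\sum_{f\neq0}|\gamma(f)-p(f)|\le2\epsilon^2 .
\label{eq:close}
\end{equation}

\subsection{Circuits}

A circuit is specified by a length $N$ and two product bases $B,B'\in\{X,Y,Z\}^m$. Put $B_t=B$ for odd $t$ and $B_t=B'$ for even $t$. All qubits start in $|0\rangle$, and the layer is applied $N$ times. Single-qubit Clifford gates, merged with the random Pauli gates, rotate the controls so that they ideally spend round $t$ in the $+1$ product eigenstate of $B_t$. Finally the controls are rotated back and all qubits are measured.

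Let $k_1,\dots,k_N$ be the mid-circuit outcomes, let $k_{N+1}$ and $z$ be the terminal outcomes of the ancillas and the controls, and set $k_0=0$. The \emph{record} of the shot is
\begin{equation}
R=(D_0,\dots,D_N;z),\qquad D_t=k_t+k_{t+1}.
\end{equation}
We call the $D_t$ detectors. An error-free shot has $R=0$. A \emph{run} repeats a circuit, with fixed bases and fresh random Pauli gates, until a shot has $R=0$. The suite consists of four experiments.
\begin{itemize}
\item {\tt scan-z} takes shots of length $N$ with $B=B'=Z\cdots Z$.
\item {\tt scan-x} takes shots of length $N$ with $B=B'=X\cdots X$.
\item {\tt mcm-rate} takes runs of length $N$, drawing $B$ and $B'$ independently and uniformly for each run.
\item {\tt spam-ref} takes runs of length $0$.
\end{itemize}
The two scans produce a short list of candidate faults, and the other two experiments measure their rates. No entangling gates, feed-forward within a circuit or curve fits are needed.

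\section{Error Identification with the Suite}
\label{sec:errors}

A fault $(a,b,P)$ in round $t$ adds $a$ to $D_{t-1}$, $b$ to $D_t$, and $P\cdot B_t$ to $z$. Here $P\cdot B\in\F_2^m$ marks the controls on which $P$ anticommutes with $B$. We call a fault \emph{silent} if $a=b=0$, \emph{two-sided} if $a$ and $b$ are both nonzero, and \emph{one-sided} otherwise.

One-sided faults are ambiguous, since a flip after one measurement resembles a flip before the next. For any real function $c(e,S)$ of a nonzero string $e$ and a set $S$ of controls, define the \emph{gauge transform} $\gamma^c$ by
\begin{equation}
\begin{aligned}
\gamma^c(0,e,P)&=\gamma(0,e,P)+c(e,\supp P),\\
\gamma^c(e,0,P)&=\gamma(e,0,P)-c(e,\supp P),
\end{aligned}
\label{eq:gauge}
\end{equation}
with all other rates unchanged. After a compensating change of SPAM, $\gamma^c$ predicts the same statistics as $\gamma$ for every circuit made of the layer and single-qubit gates (Ref.~\cite{Zhang} and Appendix~\ref{app:rates}). The identifiable rates are those that Eq.~\eqref{eq:gauge} leaves unchanged. They are the rates of silent and two-sided faults, together with
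\begin{equation}
r(e;P,P')=\gamma(0,e,P)+\gamma(e,0,P'),\qquad \supp P=\supp P'.
\label{eq:pair}
\end{equation}
These determine $\gamma$ up to a gauge transform.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||l|}
\hline
{\bf Error signature} & {\bf Rate}\\
\hline\hline
Misreported outcome & $\Gamma_{\rm read}=\sum_{a\ne0}\gamma(a,a,I)$\\
\hline
Ancilla flip (non-QND error) & $\Gamma_{\rm flip}=\sum_{a\ne b}\gamma(a,b,I)$\\
\hline
Control error & $\Gamma_{\rm ctrl}=\sum_{P\ne I}\gamma(0,0,P)$\\
\hline
Joint ancilla--control error & $\Gamma_{\rm joint}=\sum_{(a,b)\ne(0,0),\,P\ne I}\gamma(a,b,P)$\\
\hline
\end{tabular}
\caption{A gauge-invariant error budget. The four entries sum to $\Gamma$.}
\label{tab:sig}
\end{table}

Table~\ref{tab:sig} groups the rates into a quantitative version of the signatures of Ref.~\cite{Govia}. Because rates are logarithms, independent sources of faults contribute additively. In particular, an ancilla error and an independent control error give $\Gamma_{\rm joint}=0$ exactly, although they sometimes coincide. This separates a non-QND error accompanied by a control error from one accompanied by a joint error, a case that the mcm-rb decay curves leave ambiguous.

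\section{Performance Guarantees}
\label{sec:guarantees}

All implied constants below are absolute.

\subsection{Error rates}

\begin{theorem}
\label{thm:main}
Let $N\ge2$ satisfy $s+N\epsilon\le1/4$, and let $0<\delta,\eta\le1/2$. Using
\[
O\!\left(\frac1{\delta^2}\log\frac1{\delta\eta}\right)
\]
shots, the suite outputs a function $\gamma_{\rm est}$, given as a list of its nonzero values, and estimates of the four rates in Table~\ref{tab:sig}. With probability at least $1-\eta$, these four estimates are accurate to $\delta/N$, and there is a gauge transform with
\begin{equation}
\max_f|\gamma_{\rm est}(f)-\gamma^c(f)|\le\delta/N .
\label{eq:main}
\end{equation}
The expected classical running time is $(Nn+m)\,{\rm poly}(1/\delta,\log(1/\eta))$.
\end{theorem}

For example, suppose $s\le1/8$ and we know a bound $\epsilon\le\epsilon_0\le1/16$. Then $N=\lfloor1/(8\epsilon_0)\rfloor$ gives accuracy $16\delta\epsilon_0$. Knowing $\epsilon$ up to a constant factor therefore suffices for accuracy $O(\delta\epsilon)$, simultaneously for all $4^{n+m}$ faults.

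The proof, in Appendices~\ref{app:estimator} and~\ref{app:main}, rests on the fact that a record is a sum of independent contributions. The logarithm of its distribution is then a sum of $N$ images of $\gamma$ and two SPAM terms. A single run, which takes at most $4/3$ shots on average, estimates this entire logarithm without bias and with a bounded mean-square $\ell_1$ norm. The signal grows with $N$ while the statistical noise stays bounded.

\subsection{Process fidelity}

The fidelity is not gauge invariant, so some systematic error is unavoidable. Let $A$ be the sum of $\gamma(f)^2$ over the nonzero silent and two-sided faults, and let $C=\sum_{e\ne0,P}r(e;P,P)^2$. Define the gauge-invariant quantity
\begin{equation}
F_\star=e^{-\Gamma}\left(1+\tfrac12A+\tfrac38C\right).
\end{equation}

\begin{corollary}
\label{cor:fid}
When Eq.~\eqref{eq:main} holds, the output of Theorem~\ref{thm:main} determines $F_\star$ to within $O(\delta/N)$. Moreover,
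\[
|F-F_\star|\le C/8+O(\epsilon^3)\le\epsilon^2/8+O(\epsilon^3).
\]
No estimator based on the layer, single-qubit gates and unknown SPAM can guarantee a constant smaller than $1/8$ in the last bound.
\end{corollary}

At leading order this is eight times smaller than the bound of Ref.~\cite{McLaren25}, and it allows any number of controls.

\subsection{Pauli channels}

For $n=0$, Eq.~\eqref{eq:model} is a general Pauli channel and there is no gauge freedom. Write $\exp$ for the exponential with respect to convolution, which inverts $\log$.

\begin{corollary}
\label{cor:pauli}
For $n=0$, when Eq.~\eqref{eq:main} holds, the output of Theorem~\ref{thm:main} gives a function $\tilde\gamma$ with $O(1/\delta)$ nonzero entries such that $\|\exp\tilde\gamma-p\|_\infty=O(\delta/N)$.
\end{corollary}

For $s\le1/8$ and $\epsilon\le1/16$, this provides the SPAM-tolerant, gap-independent estimation sought in Ref.~\cite{FO}. It also removes both the factor $1/\epsilon$ and the dependence on $m$ from the shot count of that work.

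\subsection{Optimality}

\begin{theorem}
\label{thm:lower}
Let $m\ge1$, $\delta,\epsilon_0\le1/16$ and $\eta\le1/8$. Consider a possibly adaptive protocol that, for every layer with $\epsilon\le\epsilon_0$, estimates the silent rates to within $\delta\epsilon_0$ with probability at least $1-\eta$. Even with perfect SPAM and arbitrary perfect gates, it needs $\Omega(\epsilon_0^{-1}\delta^{-2}\log(1/\eta))$ uses of the layer in the worst case. If its circuits contain only product-state preparations, single-qubit gates, the layer and terminal measurements, it also needs $\Omega(\delta^{-2}\log(1/\eta))$ shots.
\end{theorem}

The suite meets both bounds up to the replacement of $\log(1/\eta)$ by $\log(1/(\delta\eta))$. For $\eta\le\delta$ it meets both up to a constant factor.

\section{Example Error Models}
\label{sec:examples}

The four mechanisms used to illustrate the signatures in Ref.~\cite{Govia} have closed-form rates. If a single fault occurs with probability $x<1/2$, the Fourier coefficients of $p$ are $1$ and $1-2x$, and the rate of that fault is $-\frac12\ln(1-2x)$. We take one ancilla and one control, with $\epsilon<1/2$.

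\subsection{Non-QND measurement}

Depolarizing the ancilla with probability $q$ after the measurement gives the fault $(0,1,I)$ with probability $q/2$. Thus $\Gamma_{\rm flip}=-\frac12\ln(1-q)$, and the other entries of Table~\ref{tab:sig} vanish.

\subsection{Control error}

A Stark shift $e^{-i\phi Z}$ on the control gives the fault $(0,0,Z)$ with probability $\sin^2\phi$, so $\Gamma_{\rm ctrl}=-\frac12\ln\cos2\phi$. Accidentally measuring the control with probability $q$ gives the same fault with probability $q/2$, so $\Gamma_{\rm ctrl}=-\frac12\ln(1-q)$.

\subsection{Joint error}

Suppose that a frequency collision before the measurement applies an excitation-conserving unitary with exchange probability $q$. The two off-diagonal entries of this unitary carry total Pauli weight $q/2$, on the operators $\{X,Y\}\otimes\{X,Y\}$. The possible faults form the subgroup $\{0,(0,0,Z),(1,0,X),(1,0,Y)\}$, so $\gamma$ is supported there too. Taking the marginal on $a$, by Eq.~\eqref{eq:rules} below, gives $\Gamma_{\rm joint}=-\frac12\ln(1-q)$, while $\Gamma_{\rm flip}=0$. An additional independent non-QND error changes $\Gamma_{\rm flip}$ alone.

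\section{Discussion}
\label{sec:disc}

The condition $s+N\epsilon\le1/4$ concerns total error, so it fails on a large enough device with fixed error per qubit. One remedy is to keep only the part of each record that belongs to a subset of the qubits, and to end each run when that part is zero. Theorem~\ref{thm:main} then applies to the marginal fault distribution, with the $s$ and $\epsilon$ of that subset. The threshold can also be removed altogether, at a polynomial cost in shots.

\begin{proposition}
\label{prop:strong}
Assume only that all Fourier coefficients of $p$, $\sigma_{\rm in}$ and $\sigma_{\rm out}$ are at least $\kappa>0$. Then ${\rm poly}(1/\kappa,1/\alpha,\log(1/\eta))$ shots of circuits of lengths $0$ and $2$ determine a gauge transform of $\gamma$ to within $\alpha$ in every entry, with probability at least $1-\eta$.
\end{proposition}

The shot count again has no explicit dependence on $n$ or $m$, but here we do not claim efficient post-processing. With constant SPAM error on every qubit, $\kappa$ is exponentially small. Ref.~\cite{OS} gives evidence that a superpolynomial cost is unavoidable in that regime.

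Other limitations remain. The bound \eqref{eq:main} is entrywise, so faults with rates far below $\delta/N$ are seen only through the totals in Table~\ref{tab:sig}. The rates describe the randomly compiled layer together with its single-qubit gates. Compiling erases the dependence of an error on the ancilla state, and turns a $ZZ$ coupling into a pure control error. We have not treated leakage, gate-dependent noise, or entangling gates inside the layer, the last of which Refs.~\cite{Hines,Zhang} allow. Finally, our constants are not optimized.

\section{Conclusion}
\label{sec:conc}

For a weakly noisy, randomly compiled measurement layer, finding and measuring all identifiable error rates costs only a logarithmic factor in the precision more than measuring one of them. The number of shots does not depend on the number of measured or unmeasured qubits. The resulting error budget separates ancilla, control and joint errors even when they occur together, and it fixes the fidelity, to leading order and in the worst case, as tightly as the gauge freedom permits. Extending the guarantee to full syndrome extraction circuits and to leakage are natural next steps.

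\appendix

\section{Rates and gauge freedom}
\label{app:rates}

Let $*$ denote convolution and $\one_x$ the point mass at $x$. For a homomorphism $h$, put $(h_\#\nu)(y)=\sum_{x:h(x)=y}\nu(x)$. Convolution multiplies Fourier coefficients, and $\widehat{h_\#\nu}(\chi)=\hat\nu(\chi\circ h)$. Hence
\begin{equation}
\log(\nu*\nu')=\log\nu+\log\nu',\qquad \log h_\#\nu=h_\#\log\nu .
\label{eq:rules}
\end{equation}
If $\nu$ is a distribution with $\nu(0)>1/2$, then $\|\one_0-\nu\|_1<1$. The Taylor series of the logarithm, applied to each Fourier coefficient, gives
\begin{equation}
\log\nu=-\sum_{k\ge1}\frac1k(\one_0-\nu)^{*k}.
\label{eq:series}
\end{equation}
Similarly, write $p=F(\one_0+\rho)$, where $\rho\ge0$, $\rho(0)=0$ and $\|\rho\|_1=\theta:=\epsilon/(1-\epsilon)$. Then
\begin{equation}
\gamma=(\ln F)\one_0+\sum_{k\ge1}\frac{(-1)^{k+1}}k\rho^{*k}.
\label{eq:rho}
\end{equation}
So the left side of Eq.~\eqref{eq:close} is at most $(\theta-\epsilon)+\theta^2/(2-2\theta)$. For $\epsilon\le1/8$ this is at most $(8/7+16/21)\epsilon^2\le2\epsilon^2$.

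To verify the gauge freedom, let $\mathcal T$ be the single-qubit linear map that fixes $I$ and negates $X$, $Y$ and $Z$. Let $\mathcal T_e$ apply it to the ancillas marked by $e$, and let $\mathcal P$ be conjugation by $P$. Define the superoperator exponential
\[
\mathcal G=\exp\Bigl(\sum_{e\ne0,P}c(e,\supp P)\,(\mathcal T_e\otimes\mathcal P-{\rm id})\Bigr).
\]
Both $\mathcal T_e$ and $\sum_{\supp P=S}\mathcal P$ commute with all single-qubit gates, so $\mathcal G$ does too. Applying $\mathcal T_e\otimes\mathcal P$ after $\mathcal M_k$ shifts the fault by $(0,e,P)$, and applying it before shifts the fault by $(e,0,P)$. Thus $\mathcal G\mathcal M_k\mathcal G^{-1}$ has the form \eqref{eq:model} with rates $\gamma^c$. Inserting $\mathcal G$ after preparation and $\mathcal G^{-1}$ before the terminal measurement restores the statistics of every circuit. The new model is physical whenever its three distributions are nonnegative. This holds for all small $c$ if $p$, $\sigma_{\rm in}$ and $\sigma_{\rm out}$ have full support.

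\section{Unbiased estimation of the rates}
\label{app:estimator}

\subsection{Distribution of a record}

Let $(a_t,b_t,P_t)$ be the fault in round $t$, and let $(b_0,z_{\rm in})$ and $(a_{N+1},z_{\rm out})$ be the SPAM flips. By Eq.~\eqref{eq:model}, the ancillas leave round $t$ in the state $|k_t+b_t\rangle$, and the next outcome is $k_t+b_t+a_{t+1}$. The faults are independent, and
\[
D_t=b_t+a_{t+1},\qquad z=z_{\rm in}+z_{\rm out}+\sum_{t=1}^NP_t\cdot B_t .
\]
Let $h_t$ be the homomorphism that sends $(a,b,P)$ to the record with $D_{t-1}=a$, $D_t=b$, $z=P\cdot B_t$ and all other detectors zero. Regard $\sigma_{\rm in}$ and $\sigma_{\rm out}$ as distributions on records, supported on the coordinates $(D_0,z)$ and $(D_N,z)$ respectively. By Eq.~\eqref{eq:rules}, the distribution $\nu$ of the record for fixed $B,B'$ satisfies
\begin{equation}
\log\nu=\log\sigma_{\rm in}+\log\sigma_{\rm out}+\sum_{t=1}^N(h_t)_\#\gamma .
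\label{eq:record}
\end{equation}
Under the hypothesis of Theorem~\ref{thm:main},
\begin{equation}
\nu(0)\ge(1-s)(1-\epsilon)^N\ge3/4 .
\label{eq:clean}
\end{equation}
Both statements also hold for $N=0$. In that case we denote the distribution by $\nu_0$.

\subsection{Estimating the logarithm from one run}

\begin{lemma}
\label{lem:log}
Let $R_1,R_2,\dots$ be independent samples from a distribution $\nu$ on $\F_2^d$ with $\nu(0)\ge3/4$. Let $K$ be the number of samples before the first zero, and put
\[
Y=-\sum_{k=1}^K\frac1k(\one_0-\one_{R_1})*\cdots*(\one_0-\one_{R_k}).
\]
Then $\E Y=\log\nu$ and $\E\|Y\|_1^2\le\pi^2/2$. The expansion of $Y$ into point masses has at most $4$ terms on average.
\end{lemma}

\begin{proof}
The sum can be extended to all $k\ge1$, because each term with $k>K$ contains the factor $\one_0-\one_0$. Since $\Pr(K\ge k)\le4^{-k}$ and the $k$th product has $\ell_1$ norm at most $2^k$, we may take expectations term by term. Independence then gives Eq.~\eqref{eq:series}. Next,
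\[
\E\|Y\|_1^2\le\sum_{j,k\ge1}\frac{2^{j+k}\,4^{-\max(j,k)}}{jk}
\le\sum_{j,k\ge1}\frac{2^{-|j-k|}}2\Bigl(\frac1{j^2}+\frac1{k^2}\Bigr)
\le3\sum_{k\ge1}\frac1{k^2}=\frac{\pi^2}2 .
\]
Finally, the number of terms is at most $2^{K+1}$, and $\E\,2^K\le\sum_{k\ge0}2^k4^{-k}=2$.
\end{proof}

Write $\langle\varphi,Y\rangle=\sum_R\varphi(R)Y(R)$. For any test function $\varphi$, which may depend on the bases, one run gives an unbiased estimate $\langle\varphi,Y\rangle$ of $\E_{B,B'}\langle\varphi,\log\nu\rangle$. Its variance is at most $(\pi^2/2)\sup|\varphi|^2$.

\subsection{Test functions}

Let $w(z)=(-1/2)^{|z|}$, where $|z|$ is the Hamming weight. A nonidentity single-qubit Pauli anticommutes with a random basis with probability $2/3$, and $\frac13+\frac23(-\frac12)=0$. Therefore, as in Ref.~\cite{FO},
\begin{equation}
\E_B\,w(Q\cdot B+P\cdot B)=\one[Q=P].
\label{eq:FO}
\end{equation}
The distribution of $P\cdot B$ depends on $P$ only through $S=\supp P$, so we may define $\bar w_S(z)=\E_B\,w(z+P\cdot B)$. For $P$ and $P'$ with common support $S$, set
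\begin{equation}
W_t^{P,P'}(z)=w(z+P\cdot B_t)+w(z+P'\cdot B_{t+1})-\bar w_S(z).
\end{equation}
Then $|W_t^{P,P'}|\le3$. The bases $B_t$ and $B_{t+1}$ are independent. For $z=Q\cdot B_t$, averaging over $B_{t+1}$ makes the last two terms cancel. For $z=Q\cdot B_{t+1}$, averaging over $B_t$ makes the first and last terms cancel. By Eq.~\eqref{eq:FO},
\begin{equation}
\E\,W_t^{P,P'}(Q\cdot B_t)=\one[Q=P],\qquad
\E\,W_t^{P,P'}(Q\cdot B_{t+1})=\one[Q=P'].
\label{eq:kernel}
\end{equation}
When $P=P'$ the function does not depend on $t$, and we write it as $W^P$.

\begin{lemma}
\label{lem:rate}
Under the hypothesis of Theorem~\ref{thm:main}, one run of {\tt mcm-rate} and one run of {\tt spam-ref} give an unbiased estimate, of variance at most $18\pi^2/N^2$, of each silent rate, each two-sided rate, each $r(e;P,P')$ and each entry of Table~\ref{tab:sig}.
\end{lemma}

\begin{proof}
We specify a test function $\varphi$, equal to zero on all records not mentioned, and evaluate $\E\langle\varphi,\log\nu\rangle$ using Eqs.~\eqref{eq:record} and~\eqref{eq:kernel}.

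\emph{Two-sided fault $(a,b,P)$.} Let $\varphi=W^P(z)/N$ if exactly two detectors are nonzero, and they are adjacent with values $a,b$ in that order. Each SPAM term involves at most one nonzero detector, so it does not contribute. Each of the $N$ rounds contributes
\[
\frac1N\sum_Q\gamma(a,b,Q)\,\E\,W^P(Q\cdot B_t)=\frac{\gamma(a,b,P)}N .
\]

\emph{One-sided pair $r(e;P,P')$.} Let $\varphi=W_t^{P,P'}(z)/(N-1)$ if the only nonzero detector is $D_t=e$, with $1\le t\le N-1$. The SPAM terms do not reach these detectors. For each such $t$, the only contributions come from faults $(0,e,Q)$ in round $t$ and faults $(e,0,Q)$ in round $t+1$. They sum to $r(e;P,P')/(N-1)$.

\emph{Silent fault $(0,0,P)$, including $P=I$.} Let $\varphi=W^P(z)/N$ if all detectors vanish. The rounds together contribute $\gamma(0,0,P)$. For fixed $z$ we have $\E\,W^P(z)=\bar w_S(z)$, so the SPAM terms contribute
\[
\frac1N\sum_z\bar w_S(z)\,(\log\sigma_{\rm in}+\log\sigma_{\rm out})(0;z).
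\]
This equals $\langle\varphi_0,\log\nu_0\rangle$ for $\varphi_0=\one[D_0=0]\,\bar w_S(z)/N$. We subtract its estimate from {\tt spam-ref}.

\emph{Table~\ref{tab:sig}.} For $P=P'=I$, both $W_t^{P,P'}$ and $\bar w_S$ equal $w$. Replacing $w$ by $1-w$ in the constructions above gives the sum over all $P\ne I$, by Eq.~\eqref{eq:FO}. Each entry of the table is a sum of such quantities over ancilla labels, in which $(e,0)$ and $(0,e)$ appear together. The corresponding test functions have disjoint supports, so adding them does not increase the supremum.

In all cases $|\varphi|\le3/(N-1)\le6/N$. When a reference term is subtracted, it is independent of the first term and both test functions are bounded by $3/N$. Lemma~\ref{lem:log} now gives the variance bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Put $\alpha=\delta/N$, and call a fault $f\ne0$ \emph{large} if $|\gamma(f)|>\alpha/2$.

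\subsection{Finding the large faults}

Let $M=\lceil64\delta^{-2}\ln(6/(\delta\eta))\rceil$ and $\ell=\lfloor\log_{7/2}(4/\delta)\rfloor$, so that $1\le\ell\le M$. Take $M$ shots of each scan. For each $k\le\ell$, divide the shots of a scan into $\lfloor M/k\rfloor$ disjoint groups of size $k$, and add the records within each group. A sum \emph{proposes} ancilla labels as follows:
\begin{itemize}
\item $(0,0)$ if all its detectors vanish;
\item both $(e,0)$ and $(0,e)$ if it has a single nonzero detector, with value $e$;
\item $(a,b)$ if its only nonzero detectors are two adjacent ones, with values $a,b$.
\end{itemize}
Whenever a sum from {\tt scan-z} and a sum from {\tt scan-x} propose the same label $(a,b)$, put $(a,b,P)$ in a list $\cL$. Here $P$ is the unique Pauli operator for which $P\cdot Z\cdots Z$ and $P\cdot X\cdots X$ are the $z$ strings of the two sums. Also put $0$ in $\cL$. Then $|\cL|\le2(M\ell)^2+1$, and $(e,0,P)\in\cL$ exactly when $(0,e,P)\in\cL$.

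We claim that $\cL$ contains every large fault with probability at least $1-\eta/3$. The hypotheses give $\theta\le1/7$ and $N\theta\le2/7$. Hence $x_k(f)=N\rho^{*k}(f)\ge0$ satisfies
\begin{equation}
\sum_fx_k(f)\le2\cdot7^{-k}.
\label{eq:xk}
\end{equation}
By Eq.~\eqref{eq:rho}, a large fault has $\sum_{k\ge1}x_k(f)>\delta/2$. Since $\sum_{k\ge1}2\cdot7^{-k}=1/3$, there are fewer than $1/\delta$ large faults. For each of them, some $k\ge1$ has $x_k(f)>\delta2^{-k-1}$. Comparison with Eq.~\eqref{eq:xk} gives $(2/7)^k>\delta/4$, so $k\le\ell$.

Fix this $k$ and a group of $k$ shots. For a round $t$, consider the event that every shot in the group has no SPAM error, a nonzero fault in round $t$ and no other fault, and that these $k$ faults add to $f$. Its probability is $[(1-s)F^N]^k\rho^{*k}(f)$. On this event the records add to $h_t(f)$, which proposes the label of $f$ and has the required $z$ string. The events for different $t$ are disjoint. By Eq.~\eqref{eq:clean}, their total probability is at least
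\[
\Bigl(\frac34\Bigr)^kx_k(f)>\frac\delta2\Bigl(\frac38\Bigr)^k
=\frac\delta2\Bigl(\frac27\Bigr)^k\Bigl(\frac{21}{16}\Bigr)^k\ge\frac{k\delta^2}{32},
\]
where we used $(21/16)^k\ge k/4$. Since $k\lfloor M/k\rfloor\ge M/2$, a given scan misses $f$ with probability at most $e^{-M\delta^2/64}$. A union bound over the two scans and the large faults proves the claim.

\subsection{Estimating and assembling the rates}

The construction below uses at most $|\cL|+4$ of the quantities in Lemma~\ref{lem:rate}, including the four table entries. They are chosen from $\cL$ alone, so the choice is independent of the runs.

Average each estimator over a batch of $O(\delta^{-2})$ pairs of runs. By Chebyshev's inequality, the average is within $\alpha/2$ of its mean with probability at least $3/4$. Take the median over $\lceil8\ln(3(|\cL|+4)/\eta)\rceil$ batches. By Hoeffding's inequality and a union bound, all medians are within $\alpha/2$, except with probability $\eta/3$. The number of runs of each experiment is $M'=O(\delta^{-2}\log(1/(\delta\eta)))$.

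Each shot ends its run with conditional probability at least $3/4$. So the probability that either experiment needs more than $2M'$ shots is at most $2e^{-M'/4}\le\eta/3$. In that event we stop and declare failure. The three failure probabilities sum to at most $\eta$, and we now assume that none of the failures occurs.

Set $\gamma_{\rm est}=0$ outside $\cL$. For silent and two-sided faults in $\cL$, use the medians. All silent and two-sided entries are then accurate to $\alpha/2$.

For one-sided faults, fix $(e,S)$ and let $L$ be the set of $P$ with support $S$ and $(0,e,P)\in\cL$. Write $r_{\rm est}$ for the medians that estimate Eq.~\eqref{eq:pair}. There are two cases.

\emph{Some $P_0$ with support $S$ lies outside $L$.} Then $\gamma(0,e,P_0)$ and $\gamma(e,0,P_0)$ have modulus at most $\alpha/2$. For $P\in L$, set
\[
\gamma_{\rm est}(0,e,P)=r_{\rm est}(e;P,P_0),\qquad
\gamma_{\rm est}(e,0,P)=r_{\rm est}(e;P_0,P).
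\]
All entries belonging to $(e,S)$ are accurate to $\alpha$, with $c(e,S)=0$.

\emph{$L$ contains every Pauli operator with support $S$.} Choose any $P_0\in L$ and set
\[
\gamma_{\rm est}(0,e,P)=r_{\rm est}(e;P,P_0),\qquad
\gamma_{\rm est}(e,0,P)=r_{\rm est}(e;P_0,P)-r_{\rm est}(e;P_0,P_0).
\]
These entries are within $\alpha$ of $\gamma^c$, with $c(e,S)=\gamma(e,0,P_0)$.

This proves Eq.~\eqref{eq:main}. Only pairs $(e,S)$ that occur in $\cL$ need any computation, and $P_0$ is found in at most $|L|+1$ trials. Each $Y$ has $O(1)$ terms on average, and evaluating a test function on a record takes time $O(Nn+m)$. The running time follows.\qed

\section{Proofs of the corollaries}
\label{app:cor}

Both proofs use thresholding. Suppose $\|x_{\rm est}-x\|_\infty\le\beta$, and obtain $\tilde x$ by setting to zero the entries of $x_{\rm est}$ with modulus at most $2\beta$. A retained entry has $|x|>\beta$, and a discarded entry has $|x|\le3\beta$. Hence, entrywise, $|\tilde x-x|\le3\beta$ and $|\tilde x|\le2|x|$. It follows that
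\begin{equation}
\bigl|\,\|\tilde x\|_2^2-\|x\|_2^2\,\bigr|\le9\beta\|x\|_1 .
\label{eq:threshold}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:fid}]
Eq.~\eqref{eq:main} gives $\Gamma$, and each rate that enters $A$ or $C$, to within $2\delta/N$. By Eqs.~\eqref{eq:close} and~\eqref{eq:threshold}, we obtain $A$ and $C$ to within $O(\epsilon\delta/N)$, and hence $F_\star$ to within $O(\delta/N)$.

Write $\gamma=-\Gamma\one_0+\gamma'$. Then $\gamma'(0)=0$ and $\|\gamma'\|_1\le\epsilon+2\epsilon^2$. Also $\Gamma\ge0$, since $-\Gamma$ is the average of $\ln\hat p$. Every fault is its own inverse, so $(\gamma'*\gamma')(0)=\|\gamma'\|_2^2$. Expanding $p=\exp\gamma$ gives
\[
F=e^{-\Gamma}\bigl(1+\tfrac12\|\gamma'\|_2^2\bigr)+O(\epsilon^3).
\]
With $U=\sum_{e\ne0,P}\gamma(0,e,P)\gamma(e,0,P)$ we have $\|\gamma'\|_2^2=A+C-2U$. Therefore
\[
F-F_\star=e^{-\Gamma}(C/8-U)+O(\epsilon^3).
\]
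The inequality $4uv\le(u+v)^2$ gives $U\le C/4$. By Eq.~\eqref{eq:close}, the negative entries of $\gamma'$ have total modulus at most $2\epsilon^2$, so $U\ge-O(\epsilon^3)$. Together with $C\le\|\gamma'\|_1^2$, this proves the stated bounds.

For optimality, take one ancilla and no controls. In the first model, flips occur at rate $g$ after preparation and after each mid-circuit measurement. In the second, they occur independently at rate $g/2$ after preparation, before and after each mid-circuit measurement, and before the terminal measurement. Both models are physical. They are related by the gauge transform $c=-g/2$, so their statistics agree. Their fidelities are $(1+e^{-2g})/2$ and $(1+e^{-g})^2/4$, which differ by $(1-e^{-g})^2/4$. Both have $\epsilon=g+O(g^2)$. Any number is therefore at distance at least $\epsilon^2/8-O(\epsilon^3)$ from one of the two fidelities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pauli}]
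Threshold $\gamma_{\rm est}$ with $\beta=\delta/N$ to obtain $\tilde\gamma$. Since $\|\gamma\|_1=O(1/N)$, it has $O(1/\delta)$ nonzero entries, and $\|\tilde\gamma\|_1\le2\|\gamma\|_1$. Now
\[
\exp\tilde\gamma-\exp\gamma=(\tilde\gamma-\gamma)*\int_0^1\exp\bigl(u\tilde\gamma+(1-u)\gamma\bigr)\,du .
\]
The integral has $\ell_1$ norm at most $e^{2\|\gamma\|_1}=O(1)$. The claim follows from $\|x*y\|_\infty\le\|x\|_\infty\|y\|_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

Consider a layer whose only faults are $X$, $Y$ and $Z$ on one control, each with rate $g$. It replaces that qubit by the maximally mixed state with probability $1-e^{-4g}$, and it has $\epsilon\le3g$. Take the two values $g=\epsilon_0/6$ and $g'=(1+16\delta)g\le2g$. Both layers are admissible, and $g'-g>2\delta\epsilon_0$. The protocol must therefore distinguish them with error probability at most $\eta$.

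The Bhattacharyya overlap $\int\sqrt{d\mu\,d\mu'}$ is multiplicative over independent samples. If $\mu$ and $\mu'$ can be distinguished with error at most $\eta$, their overlap is at most $2\sqrt\eta$, by the Cauchy--Schwarz inequality on each decision region.

One use of the layer can be simulated from one Poisson variable of mean $4g$, by replacing the qubit when the variable is nonzero. The two Poisson distributions have overlap
\[
e^{-2(\sqrt{g'}-\sqrt g)^2}\ge e^{-128g\delta^2}.
\]
So at least $\ln(1/(4\eta))/(256g\delta^2)$ uses are needed.

In the restricted circuits, the qubit stays maximally mixed and uncorrelated after its first replacement. A whole shot of any length can then be simulated from one exponential variable of rate $4g$, the time of that replacement. The two exponential distributions have overlap
\[
\frac{2\sqrt{gg'}}{g+g'}\ge\sqrt{1-64\delta^2}\ge e^{-64\delta^2}.
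\]
So at least $\ln(1/(4\eta))/(128\delta^2)$ shots are needed.\qed

\section{Proof of Proposition~\ref{prop:strong}}
\label{app:strong}

Take $N=2$, assume $\alpha\le1$, and put $\tau=(\alpha\kappa/2)^2$. Each of $p(0)$, $\sigma_{\rm in}(0)$ and $\sigma_{\rm out}(0)$ is an average of Fourier coefficients, and so is at least $\kappa$. A nonzero fault with $p(f)\ge\tau$ is therefore the only fault of a shot with probability at least $\kappa^3\tau$. There are at most $1/\tau$ such faults. Build $\cL$ as in Appendix~\ref{app:main}, using groups of size one and $O(\kappa^{-3}\tau^{-1}\log(1/(\tau\eta)))$ shots. It contains all these faults, except with probability $\eta/2$.

Let $V$ be the subgroup generated by $\cL$, so that $\log_2|V|\le|\cL|$. For $f\notin V$, choose a character $\chi_0$ that is trivial on $V$ and has $\chi_0(f)=-1$. With $\chi$ a uniformly random character, Fourier inversion gives
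\[
2\gamma(f)=\E_\chi\,\chi(f)\bigl[\ln\hat p(\chi)-\ln\hat p(\chi\chi_0)\bigr].
\]
The logarithm is $\kappa^{-1}$-Lipschitz on $[\kappa,1]$, and $p<\tau$ outside $V$. By Cauchy--Schwarz and Parseval,
\[
2|\gamma(f)|\le\kappa^{-1}\|(1-\chi_0)p\|_2\le2\sqrt\tau/\kappa=\alpha .
\]
We may thus use the assembly step of Appendix~\ref{app:main} with $\cL$ replaced by $V$, closed under $(e,0,P)\leftrightarrow(0,e,P)$. It remains to estimate at most $2|V|$ quantities to within $\alpha/2$.

Eq.~\eqref{eq:record} and the expectation identities in the proof of Lemma~\ref{lem:rate} require only positive Fourier coefficients. Here $\hat\nu\ge\kappa^4$. Since $w(z)=\prod_j\bigl(\frac14+\frac34(-1)^{z_j}\bigr)$, the coefficients in its expansion into characters have absolute sum $1$. This sum is also at most $1$ for shifts of $w$, for $\bar w_S$, and for their products with the indicator of a fixed detector pattern. Each test function needed is therefore of the form $\varphi=\sum_\chi\varphi_\chi\chi$ with $\sum_\chi|\varphi_\chi|\le3$, and
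\[
\langle\varphi,\log\nu\rangle=\sum_\chi\varphi_\chi\ln\hat\nu(\chi).
\]
For each of $J$ random pairs of bases, take $T$ shots. Replace $\hat\nu$ in this sum by its empirical value, clipped to $[\kappa^4,1]$. The result has bias at most $3\kappa^{-4}T^{-1/2}$ and modulus at most $12\ln(1/\kappa)$. Treat the reference term in the same way. By Hoeffding's inequality and a union bound,
\[
T=O(\kappa^{-8}\alpha^{-2}),\qquad
J=O\bigl(\alpha^{-2}\ln^2(2/\kappa)\log(2|V|/\eta)\bigr)
\]
make all the averages accurate to $\alpha/2$, except with probability $\eta/2$.\qed

\end{document}
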